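\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dr}{\mathsf{d}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trd}{\operatorname{trd}}
\numberwithin{equation}{section}
\title{Frobenius descent for quantizations of symplectic singularities}
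\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A $\Q$-factorial terminal conical symplectic singularity $X$ has a unique filtered quantization $\A$, and Losev conjectured that $\A$ is simple. We prove a $p$-adic Frobenius descent theorem for $\A$. It compares $\A$ with a quantization, at Planck constant $-p$, of the endomorphism algebra of a reflexive module of rank $p^{\dim X/2}$. We deduce that every such $X$ carries a nonzero reflexive module whose endomorphism algebra is Cohen-Macaulay and has a quantization without finite dimensional representations. If the singularity is isolated, this quantization is simple, and its module category is the quotient of that of $\A$ by the finite dimensional modules. We do not prove the conjecture for $\A$ itself.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The simplicity conjecture}
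Let $X$ be a conical symplectic singularity of dimension $2n$, with Poisson bracket of degree $-d$. We write $R$ for $\C[X]$ and $U$ for the smooth locus. In \cite{L1}, Losev showed that the filtered quantizations of $R$ are parameterized by the quotient of Namikawa's Cartan space by the Weyl group. He used this to construct a version of the Orbit method. The quantization with parameter $0$ is called {\it canonical}. For covers of nilpotent orbits, the canonical quantizations give the unipotent ideals of \cite{LMM}.

The canonical quantization is conjectured to be a simple algebra, \cite[Conjecture 5.5.1]{LMM}. The basic case, conjectured earlier in \cite[Conjecture 3.1]{L2}, is when $X$ is $\Q$-factorial and terminal. By \cite[Section 2.2]{L2}, this condition amounts to
\begin{equation}\label{eq:T}
\operatorname{codim}_X(X\setminus U)\geqslant 4,\qquad H^2(U,\C)=0.
\end{equation}
Throughout the paper we assume (\ref{eq:T}) and $n\geqslant 2$. Then $R$ has just one filtered quantization, to be denoted by $\A$. There are no parameters to vary, and $X$ need not have continuous Hamiltonian symmetries. So the usual tools of representation theory are missing. It is not even known in general that $\A$ has no finite dimensional modules.

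\subsection{Twisted quantizations}
We show that the finite dimensional modules disappear after a twist by a vector bundle on $U$. The following terminology is adapted from \cite{IW}.

\begin{defi}
A {\it modifying module} is a nonzero finitely generated graded reflexive $R$-module $E$ that is locally free on $U$ and such that $\End_R(E)$ is a maximal Cohen-Macaulay (MCM) $R$-module.
\end{defi}

For a modifying module $E$, the bundle $E|_U$ has a unique graded quantization, see Section \ref{SS_twisted}. Its endomorphisms form a filtered algebra $\Hh_E$ with $\gr\Hh_E=\End_R(E)$. Its sections form an $\Hh_E$-$\A$-bimodule $\E$. We have $\Hh_R=\A$. If $X=V/\Gamma$ and $E=\C[V]$, then $\Hh_E$ is the smash product of the Weyl algebra of $V$ with $\Gamma$.

\begin{Thm}\label{Thm:main}
There is a modifying module $E$ such that $\Hh_E$ has no nonzero finite dimensional modules.
\end{Thm}

\begin{Thm}\label{Thm:isolated}
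Suppose, in addition, that $X$ has an isolated singularity (this is automatic for $n=2$). Then the following claims hold for $E$ as in Theorem \ref{Thm:main}.
\begin{enumerate}
\item The algebra $\Hh_E$ is simple.
\item $\E$ is a finitely generated projective $\A$-module with endomorphism algebra $\Hh_E$. Its trace ideal is the smallest nonzero two-sided ideal of $\A$.
\item The functor $\E\otimes_\A\bullet$ identifies the category of finitely generated $\Hh_E$-modules with the quotient of the category of finitely generated $\A$-modules by the finite dimensional ones.
\end{enumerate}
\end{Thm}

The conjecture predicts that one can take $E=R$. We have not been able to prove this. Two sufficient conditions are given in Section \ref{SS_toward}.

\subsection{Frobenius descent}
Both theorems come from a $p$-adic self-similarity of $\A$, which is the central result of the paper. In the Weyl algebra over $\Z_p$, the elements $x^p,\partial^p$ are central modulo $p$, and $[\partial^p,x^p]\equiv -p$ modulo $p^2$. So a quantization with Planck constant $1$ also looks like a quantization of its own $p$-center with Planck constant $-p$.

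Theorem \ref{Thm:descent} turns this into an exact statement for every $X$ satisfying (\ref{eq:T}). Let $A$ be a form of $\A$ over a ring of Witt vectors, with $p\gg0$. We construct a modifying module $M$ of rank $p^n$ such that $A/pA$ and $\End(M)/p\End(M)$ have isomorphic completions at the vertex. Then we construct a homomorphism from $A$ to a Banach completion of the quantization of $\End(M)$ at $\hbar=-p$, whose image spans a dense subspace. In particular, finite dimensional $\Hh_M$-modules become $\A$-modules. A Frobenius splitting of $X$ shows that some summand $E$ of $M$ is invisible in all of them.

\subsection{Related work}
The conjecture of \cite{L2} is proved there for terminalizations of symplectic quotient singularities. For nilpotent covers, simplicity is established in \cite{LMM,MM} through the maximality of unipotent ideals. Those proofs use special features of the examples. See \cite[Section 7]{Bel} for a recent discussion of the general problem.

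The construction of $M$ follows the method of Bezrukavnikov and Kaledin, \cite{BK1,BK2,Ka2}, which was applied to singular terminalizations of $V/\Gamma$ in \cite{L2}. The Poisson bracket that a lift modulo $p^2$ induces on the $p$-center is familiar from \cite{BKK,StV}. For differential operators on a smooth scheme, the prototype of Theorem \ref{Thm:descent} is the Frobenius descent of Berthelot, \cite{Ber}, in the form given by Shiho, \cite{Sh}. The use of $F$-regularity to prove simplicity goes back to Smith and Van den Bergh, \cite{SV}. The new step here is the comparison to all orders in $p$, for a singular variety with no polarization.

\subsection{Content of the paper}
Section \ref{S_prelim} sets up the integral forms and the twisted quantizations. In Section \ref{S_modp} we describe $A/pA$ and construct $M$. In Section \ref{S_descent} we state and prove the descent theorem, using Hochschild cohomology and a $p$-adic Newton iteration. In Section \ref{S_fd} we apply it to finite dimensional modules and prove Theorems \ref{Thm:main} and \ref{Thm:isolated}.

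\section{Preliminaries}\label{S_prelim}
\subsection{Integral forms}\label{SS_forms}
The group of $d$th roots of unity acts on $R$ by graded Poisson automorphisms, and this action lifts to $\A$, see \cite[Section 3.7]{L1}. So $\A=A_\hbar/(\hbar-1)$, where $A_\hbar$ is a graded algebra, free over $\C[\hbar]$, with $\deg\hbar=d$ and $A_\hbar/(\hbar)=R$. The bracket on $R$ is induced by $\hbar^{-1}[\cdot,\cdot]$.

The variety $X$ has finitely many symplectic leaves, \cite{Ka1}. By \cite{ES}, it follows that $\A$ has finitely many finite dimensional simple modules. The intersection of their annihilators is nonzero and stable under automorphisms. So we can fix a homogeneous element $a\in A_\hbar$, with nonzero image $a_0\in R$, such that
\begin{equation}\label{eq:a}
\text{$a$ annihilates every finite dimensional simple $\A$-module.}
\end{equation}

Choose a finitely generated subring $S\subset\C$ over which $R,U,A_\hbar,a$ are defined. We freely replace $S$ with a finite localization. In particular, we assume that $S$ is smooth over $\Z$ and that the forms of $R,A_\hbar$ are free over $S,S[\hbar]$, respectively. Below, $p$ is a prime that is large in terms of these data.

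The localization of $S$ at a minimal prime over $pS$ is a discrete valuation ring with uniformizer $p$. Embed it into the ring $W=W(k)$ of Witt vectors of an algebraically closed field $k$ of cardinality at most continuum. Then $W$ is flat over $S$. We write $K$ for $W[1/p]$, $v$ for the valuation on $\overline K$ with $v(p)=1$, $\sigma$ for the Frobenius automorphism of $W$, and $W_r$ for $W/p^r$. Fix an $S$-linear field isomorphism $\overline K\cong\C$. Base change is indicated by a subscript.

We write $\dr$ for the de Rham differential and $\iota$ for the contraction with the Euler vector field. So $\dr\iota+\iota\dr$ acts by $w$ in weight $w$. The symplectic form identifies $\wedge^i\T$ with $\Omega^i$ on $U$, raising weights by $id$.

\begin{Lem}\label{Lem:red}
There is an integer $c\geqslant 2d$ such that the following is true for $p\gg0$.
\begin{enumerate}
\item $X_k$ is an irreducible normal Gorenstein variety. The open subset $U_k$ is symplectic and its complement has codimension at least $4$. The Poisson bracket does not vanish at any point other than the vertex.
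\item $H^q(U_W,\Omega^i)$ is torsion free over $W$ for $q\leqslant2$.
\item $H^0(U_k,\Omega^2)$ has only positive weights, and all weights of $H^1(U_k,\T)$ are at least $-c$.
\item The map $\dr:H^1(U_k,\Omega^1)\to H^1(U_k,\Omega^2)$ is injective in weights $w<p$.
\item The Brauer group of $U_K$ has no $p$-torsion.
\item There is a homogeneous $R_k^p$-linear map $R_k\to R_k^p$ sending $a_0$ to $1$.
\end{enumerate}
\end{Lem}
\begin{proof}
The properties in (1) hold over $\C$ and spread out. They imply that
\begin{equation}\label{eq:depth}
H^1(U_k,N)=H^2(U_k,N)=0\quad\text{for every MCM module $N$,}
\end{equation}
and similarly over $\C,W,W_r$.

By the finiteness theorem of \cite[Expos\'e VIII]{SGA2}, the $R_S$-modules $H^q(U_S,\Omega^i)$ with $q\leqslant2$ are finitely generated. So we may assume that they are free over $S$. This gives (2). It also shows that $H^0$ and $H^1$ commute with the base change to $W_r$ and $k$.

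Let $\beta\in H^0(U,\Omega^i)$, $i>0$, be nonzero of weight $w$. Reflexive forms on klt varieties have functorial pullbacks under arbitrary morphisms, \cite{Ke}. The pullback of $\beta$ under the action map $\mathbb{A}^1\times U\to X$ is $t^w\beta+t^{w-1}\dr t\wedge\iota\beta$. It is regular and restricts to zero on $\{0\}\times U$. Hence $w>0$, and (3) follows.

Consider the weight $0$ part of the Hodge to de Rham spectral sequence of $U$. We have $H^1(U,\Str)=0$, and $H^0(U,\Omega^3)$ vanishes in weight $0$. So the kernel of $\dr$ on the weight $0$ part of $H^1(U,\Omega^1)$ is a subquotient of $H^2(U,\C)=0$. This proves (4) for $w=0$. For other $w<p$ that occur, $w$ is invertible in $k$. Since $H^1(U_k,\Str)=0$, we have $\iota\dr=w$ on $H^1(U_k,\Omega^1)$. This completes the proof of (4).

We have $H^1(U,\C)=0$, see \cite[Section 2.5]{L1}. So $H^1(U_{\overline K},\mu_p)$ and $H^2(U_{\overline K},\mu_p)$ vanish for $p\gg0$. The field $K$ has cohomological dimension $1$. Hence $H^2(U_K,\mu_p)=0$, which implies (5).

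The pair $(X,\epsilon\operatorname{div}a_0)$ is klt for a small rational $\epsilon>0$. By \cite{T}, we may assume that its reductions at the closed points of $\Spec S$ are strongly $F$-regular. For such a reduction $\bar R$, there are a power $q>1$ of $p$ and an $\bar R^q$-linear map $\bar R\to\bar R^q$ sending $a_0^{\lceil\epsilon(q-1)\rceil}$ to $1$. For $p\gg0$ the exponent is at least $q/p$, so some such map sends $a_0^{q/p}$ to $1$. Restricting it to $\bar R^{q/p}$ and extracting roots, we get a map as in (6) for $\bar R$. The existence of this map means that the Cartier operator is nonzero on one graded piece of $a_0\bar R$. This is an open condition, so it also holds over $k$.
\end{proof}

\subsection{Quantizations of modifying modules}\label{SS_twisted}
Here we work over $\C$ or $W$. Modifying $R_W$-modules are defined in the same way as over $\C$. Let $\Str_\hbar$ be the $\hbar$-adically complete sheaf on $U$ obtained by localizing $A_\hbar$.

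For a modifying module $E$ we have $H^i(U,\End E)=0$ for $i=1,2$. By the usual obstruction theory, $E|_U$ lifts to a graded locally free right $\Str_\hbar$-module $\E_\hbar$, unique up to an isomorphism. The span $H_{E,\hbar}$ of its homogeneous endomorphisms is a flat graded deformation of $\End(E)$. It commutes with the base change $W\to\C$. An idempotent $e_0\in\End(E)$ of degree $0$ lifts to an idempotent $e\in H_{E,\hbar}$ of degree $0$, and $eH_{E,\hbar}e=H_{e_0E,\hbar}$.

Over $\C$, set $\Hh_E:=H_{E,\hbar}/(\hbar-1)$. In the same way, the homogeneous sections of $\E_\hbar$ and of its dual give filtered bimodules $\E$ and $\E^\vee$. Together with $\A$ and $\Hh_E$ they form a Morita context.

\begin{Lem}\label{Lem:sections}
The inclusions $\gr\E\subset E$ and $\gr\E^\vee\subset E^\vee$ are equalities over $U$.
\end{Lem}
\begin{proof}
Let $E_r$ be the image of $H^0(\E_\hbar/\hbar^r)\to E$. Let $N_r$ be the kernel of the map $H^1(U,E)\to H^1(\E_\hbar/\hbar^r)$ given by $\hbar^{r-1}$. The connecting homomorphism identifies the $R$-modules $E_r/E_{r+1}$ and $N_{r+1}/N_r$. The module $H^1(U,E)$ is finitely generated and supported outside $U$. So the chain $E_r$ stabilizes at a submodule that coincides with $E$ over $U$. All graded pieces of $H^0(\E_\hbar/\hbar^r)$ are finite dimensional, so this submodule is $\gr\E$. The same argument applies to $E^\vee$.
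\end{proof}

\section{The quantization modulo $p$}\label{S_modp}
\subsection{The center}
Set $\bar A_\hbar:=A_{\hbar,W}/(p)$. The center of this algebra has the Poisson bracket $\{z,z'\}_p:=p^{-1}[\tilde z,\tilde z']\bmod p$, where the tilde denotes a lift to $A_{\hbar,W}$.

\begin{Prop}\label{Prop:center}
There is a Frobenius semilinear ring homomorphism $s$ from $R_k$ to the center of $\bar A_\hbar$ that multiplies degrees by $p$ and satisfies
$$s(f)\equiv f^p\bmod\hbar,\qquad \{s(f),s(g)\}_p=-\hbar^ps(\{f,g\}).$$
\end{Prop}
\begin{proof}
Write $\xi_f$ for $\{f,\cdot\}$. A Poisson derivation $\xi$ of $R_k$ corresponds to the closed $1$-form $\eta$ on $U_k$ with $\xi(g)=-\eta(\xi_g)$. In particular, $\xi_f$ corresponds to $\dr f$. A closed form of weight prime to $p$ is exact.

{\it Step 1}. Let $g$ be homogeneous. The form of $\xi_g^p$ has weight $p(\deg g-d)+d$, so $\xi_g^p=\xi_{g_1}$ for a homogeneous $g_1$. Choose homogeneous lifts to $\bar A_\hbar$ and set $z_g:=\tilde g^p-\hbar^{p-1}\tilde g_1$. Then $\ad z_g$ is divisible by $\hbar^{p+1}$.

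Let $D$ be a $k[\hbar]$-linear derivation of $\bar A_\hbar$, and let $\eta$ be the form of its reduction modulo $\hbar$. We have $D(\tilde g^p)=(\ad\tilde g)^{p-1}(D\tilde g)$. The Cartier operator $C$ satisfies $(C\eta)(\zeta)^p=\eta(\zeta^p)-\zeta^{p-1}(\eta(\zeta))$ for every vector field $\zeta$. Therefore
\begin{equation}\label{eq:Cartier}
D(z_g)\equiv\hbar^{p-1}\,(C\eta)(\xi_g)^p\mod\hbar^p.
\end{equation}

{\it Step 2}. We make all $z_f$ central by changing the lifts $\tilde f_1$. Suppose that, for some $i\geqslant p$, we have $\ad z_f=\hbar^{i+1}D_f$ for all homogeneous $f$. The form $\eta_f$ of $D_f$ has weight $p\deg f-di$. It is enough to show that $\eta_f=\dr u$, for then we replace $z_f$ with $z_f-\hbar^i\tilde u$. For each $f$ this process stops for degree reasons.

We may assume that $p$ divides $i$. By (\ref{eq:Cartier}),
$$[z_f,z_g]\equiv\hbar^{i+p}(C\eta_f)(\xi_g)^p\mod\hbar^{i+p+1}.$$
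So $(C\eta_f)(\xi_g)$ is skew-symmetric in $f,g$. It is a derivation in $g$, hence is given by a bivector on $U_k$. The corresponding $2$-form has weight $d-di/p\leqslant0$ and vanishes by (3) of Lemma \ref{Lem:red}. Thus $C\eta_f=0$, so $\eta_f$ is locally exact. Since $H^1(U_k,\Str^p)\cong H^1(U_k,\Str)=0$, it is exact.

{\it Step 3}. Let $Z$ be the span of the homogeneous central elements of degree divisible by $p$. The Poisson center of $R_k$ is $R_k^p$. So, by Step 2, $Z$ is a flat graded $k[\hbar^p]$-algebra with $Z/(\hbar^p)=R_k^p$.

Lift $z_f$ to $A_{\hbar,W}$ using its defining formula. The derivation $(p\hbar)^{-1}\ad\tilde z_f$ preserves $A_{\hbar,W}$ and induces $f^{p-1}\xi_f$ on $R_k$. Since $C(f^{p-1}\dr f)=\dr f$, formula (\ref{eq:Cartier}) gives
$$\{z_f,z_g\}_p\equiv-\hbar^p\{f,g\}^p\mod\hbar^{p+1}.$$
So $Z$, with the bracket $-\hbar^{-p}\{\cdot,\cdot\}_p$, is a graded Poisson deformation of $R_k^p\cong R_k$. The obstruction to trivializing it in order $j\geqslant1$ lies in the weight $d-dj$ part of $\mathbb{H}^2(U_k,\Omega^{\geqslant1})$. This space is zero by (3) and (4) of Lemma \ref{Lem:red}. A graded trivialization gives $s$.
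\end{proof}

Set $A:=A_{\hbar,W}/(\hbar-1)$ and $A_k:=A/pA$. We view $A_k$ as an $R_k$-algebra via $s$. Accordingly, from now on we view $A$ as a $W$-algebra via $\sigma$. Let $\m\subset R_k$ be the ideal of the vertex. A hat over a finite $R_k$-algebra denotes the $\m$-adic completion.

\subsection{The Azumaya property and a splitting}
\begin{Prop}\label{Prop:Azumaya}
The following is true.
\begin{enumerate}
\item $A_k$ is a finitely generated MCM $R_k$-module. Over $U_k$ it is an Azumaya algebra of rank $p^{2n}$.
\item $R_k$ is a direct summand of $A_k$.
\item The image of $a$ is not in the Jacobson radical of $\widehat A_k$.
\end{enumerate}
\end{Prop}
\begin{proof}
The graded $R_k[\hbar]$-module $\bar A_\hbar$ deforms the Frobenius pushforward of $R_k$. So it is finitely generated and MCM, and it is locally free of rank $p^{2n}$ on $U_k\times\mathbb{A}^1$.

For the Azumaya property we argue as in \cite[Proposition 3.8]{BK1}. The non-Azumaya locus in $U_k\times\mathbb{A}^1$ is the zero locus of a determinant. Suppose it has a component other than $\hbar=0$. The closure of this component is conical of dimension at least $2n$, so it meets $U_k\times\{0\}$. Take an arc in it with closed point in $U_k\times\{0\}$ and with $\hbar\neq0$ at the generic point. Pull $\bar A_\hbar$ back to this arc. After a finite base change, the generic fiber has a nonzero proper ideal. Its saturation is stable under the derivations $\hbar^{-1}\ad b$. So it specializes to a nonzero proper ideal of $k[x_1,\ldots,x_{2n}]/(x_i^p)$ stable under all $\partial/\partial x_i$. There is no such ideal, and (1) follows.

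Since $R_k[\hbar]$ is Gorenstein and $\bar A_\hbar$ is MCM, the map in (6) of Lemma \ref{Lem:red} lifts to a homogeneous $R_k[\hbar]$-linear map $\bar A_\hbar\to R_k[\hbar]$. By degree reasons, it sends $a$ to $1$. Specializing $\hbar$ to $1$, we get $\tau:A_k\to R_k$ with $\tau(a)=1$. The map $\tau(a\,\cdot)$ proves (2).

The reduced trace form is perfect over $U_k$, and $A_k$ is reflexive. So $\tau=\trd(b\,\cdot)$ for some $b\in A_k$. If $a$ were in the radical, we would have $(ba)^q\in\m\widehat A_k$ for some power $q$ of $p$. This contradicts $\trd((ba)^q)=\trd(ba)^q=1$.
\end{proof}

\subsection{The module $M$}
\begin{Prop}\label{Prop:M}
After enlarging $k$, there is a modifying $R_W$-module $M$ of rank $p^n$ such that, for $\Lambda:=\End(M)$, the $\widehat R_k$-algebras $\widehat A_k$ and $\widehat\Lambda_k$ are isomorphic.
\end{Prop}
\begin{proof}
{\it Step 1}. We first produce a grading. Deformations of the Azumaya algebra $A_k|_{U_k}$ are controlled by the cohomology of $A_k/R_k$. This module is MCM by Proposition \ref{Prop:Azumaya}, so (\ref{eq:depth}) applies. Set $t:=1+u\in k[[u]]$. The pullback of $A_k$ under the action of $t$ is therefore a trivial deformation. In other words, $A_k[[u]]$ has a $k[[u]]$-algebra automorphism that multiplies a homogeneous $f\in R_k$ by $t^{\deg f}$.

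Replace $k$ with an algebraic closure of $k((u))$. We get an automorphism of $\widehat A_k$ whose eigenvalues on the quotients $A_k/\m^jA_k$ lie in finitely many sets $\alpha t^{\Z_{\geqslant0}}$. Since $t$ has infinite order, $\widehat A_k$ is the product of finite dimensional generalized eigenspaces. Let $\Lambda_k$ be their direct sum. A homomorphism $k^\times\to\Q$ sending $t$ to $1$ makes $\Lambda_k$ a finite $R_k$-algebra graded by $\frac1N\Z$ for some $N$. Its completion is $\widehat A_k$. So it also has properties (1) and (2) of Proposition \ref{Prop:Azumaya}.

{\it Step 2}. By (\ref{eq:depth}), $\Lambda_k|_{U_k}$ lifts to a compatible system of graded Azumaya algebras over the rings $W_r$, and their sections are flat deformations of $\Lambda_k$. Take the limit in each degree. We get a finite graded $R_W$-algebra $\Lambda$, free over $W$, with $\Lambda/p\Lambda=\Lambda_k$. It is MCM, hence locally free on $U_W$. A component of its non-Azumaya locus in $U_W$ would be a conical divisor, so it would meet $U_k$. Hence $\Lambda$ is Azumaya on $U_W$.

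{\it Step 3}. By (5) of Lemma \ref{Lem:red}, $\Lambda$ splits at the generic point. Invert all nonzero homogeneous elements of $R_W$. Then $\Lambda$ becomes a matrix algebra over a graded division algebra. The latter is a domain that splits generically, so it coincides with its center. Hence $\Lambda$ has a saturated graded left ideal $M$ of rank $p^n$. It is reflexive, and it is locally free on the regular scheme $U_W$ by Morita theory. We have $\Lambda=\End(M)$ because both sides are reflexive. Finally, $M$ is the direct sum of its parts with degrees in the various cosets of $\Z$. Shifting these parts, we make $M$ and $\Lambda$ graded by $\Z$.
\end{proof}

\section{Frobenius descent}\label{S_descent}
\subsection{The main result}
If $z\in A$ is central modulo $p$, then $z^{p^{r-1}}$ is central modulo $p^r$. So $A/p^rA$ is finite over a Noetherian central subring, and its completion at the vertex is flat over $W_r$. Let $\widehat A$ be the limit of these completions. It is flat over $W$, the image of $A$ is dense in it, and $\widehat A/p\widehat A=\widehat\Lambda_k$.

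Set $B_\hbar:=H_{M,\hbar}$ and $B:=B_\hbar/(\hbar+p)$. Identify $B_\hbar$ with $\Lambda[\hbar]$ as a graded $W[\hbar]$-module. Its product is $\sum_{i\geqslant0}\hbar^im_i$, where $m_0$ is the product of $\Lambda$ and $m_i$ has degree $-di$. So $B$ is $\Lambda$ with the product $m:=\sum_i(-p)^im_i$.

For $\vartheta>0$ and $x=\sum_wx_w\in\Lambda_K$, set
$$v_\vartheta(x):=\inf_w\,(v(x_w)+\vartheta w),$$
where $v$ is defined by the lattice $\Lambda$. Fix $\theta:=1/(4c)$, and note that $\theta d\leqslant1/8$. Let $\Lambda_\theta$ be the completion of $\Lambda_K$ with respect to $v_\theta$. The product $m$ makes it a Banach algebra, to be denoted by $B_\theta$.

\begin{Thm}\label{Thm:descent}
For $p\gg0$, there is a continuous injective $W$-algebra homomorphism $\phi:\widehat A\to B_\theta$ with the following properties.
\begin{enumerate}
\item The $K$-span of $\phi(A)$ is dense in $B_\theta$.
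\item Let $e\in B_\hbar$ be an idempotent of degree $0$. Then there is an idempotent $\hat e\in\widehat A$, with the same image in $\widehat\Lambda_k$, such that $\phi(\hat e)$ and $e$ are conjugate in $B_\theta$.
\end{enumerate}
\end{Thm}

The proof occupies the rest of this section. The algebra $\Lambda$ depends on $p$, but the constants in our estimates will depend only on $c$ and $d$.

\subsection{Hochschild cohomology}
Let $\g^j_w$ be the $W$-module of linear maps $\Lambda^{\otimes j}\to\Lambda$ of degree $w$. It is torsion free and $p$-adically complete. These modules carry the Gerstenhaber bracket, and we set $\partial_i:=[m_i,\cdot]$. The cohomology $H^j_w$ of $(\g_w,\partial_0)$ is the weight $w$ part of $\HH^j(\Lambda)$. It is finitely generated over $W$, because $\Lambda$ has a resolution by finitely generated free graded bimodules. The operator $\partial_1$ induces a differential $\delta:H^j_w\to H^{j+1}_{w-d}$. Set
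$$N_w:=(w+d)(w+2d)\ \text{ for }w\geqslant0,\qquad N_w:=1\ \text{ for }w<0.$$

Let us recall the local description of Hochschild cohomology, over $W$ or $W_r$. The local cohomology of $\Lambda$ along $X\setminus U$ vanishes in degrees less than $4$. So the restriction map
$$\HH^j(\Lambda)\to\HH^j(U,\End M)\cong\HH^j(U)$$
is bijective for $j\leqslant2$ and injective for $j=3$. The target is computed by the local to global spectral sequence with terms $H^q(U,\wedge^{j-q}\T)$. The Hochschild complexes of open subsets form a presheaf of dg Lie algebras, \cite{LV}. So the bracket respects the resulting filtration $F^\bullet$ and is given by the Schouten bracket on the associated graded. In particular, $\delta$ induces $\dr$, up to a unit, once we identify $\wedge^i\T$ with $\Omega^i$.

Since $H^1(U,\Str)=H^2(U,\Str)=0$, we have $\HH^1(\Lambda)=H^0(U,\T)$ and $F^1\HH^2(\Lambda)\subset H^1(U,\T)$. The class of a $2$-cocycle $\mu$ lies in $F^1$ if and only if the bivector $(f,g)\mapsto\mu(f,g)-\mu(g,f)$ on $R$ vanishes. By (3) of Lemma \ref{Lem:red}, all weights of $\HH^2(\Lambda_k)$ are at least $-c$.

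\begin{Lem}\label{Lem:HH}
The following claims hold.
\begin{enumerate}
\item $H^j_w$ is free over $W$ for $j\leqslant3$.
\item There are maps $\eta:H^2_w\to N_w^{-1}H^1_{w+d}$ and $\eta:H^3_{w-d}\to N_w^{-1}H^2_w$ such that $\eta^2=0$ and $\delta\eta+\eta\delta=1$ on $H^2_w$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $p>2n$ we have $\HH^j(U_W)\cong\bigoplus_qH^q(U_W,\wedge^{j-q}\T)$, see \cite{Y}. The summands with $q\leqslant2$ are torsion free by (2) of Lemma \ref{Lem:red}. So is $H^3(U_W,\Str)$, because $H^2(U_k,\Str)=0$. This proves (1).

We claim that $N_w$ kills the middle cohomology of
\begin{equation}\label{eq:three}
H^1_{w+d}\otimes W_r\to H^2_w\otimes W_r\to H^3_{w-d}\otimes W_r
\end{equation}
for every $r$. By (1), the first two terms are graded pieces of $\HH^\bullet(\Lambda_{W_r})$. Let $\delta x=0$. The $2$-form $\beta$ defined by $x$ is closed of weight $w+2d$, so $(w+2d)\beta=\dr\iota\beta$. Hence $(w+2d)x$ is cohomologous to a $\dr$-closed class in $H^1(U_{W_r},\Omega^1)$ of weight $w+d$. Such a class is killed by $\iota\dr=w+d$. This settles the case $w\geqslant0$. If $w<0$, then either $w+2d$ is a unit or $\beta=0$, and the remaining class vanishes by (4) of Lemma \ref{Lem:red}.

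So the complex underlying (\ref{eq:three}) is exact in the middle over $K$, and the nonzero elementary divisors of both maps divide $N_w$. This implies (2).
\end{proof}

\subsection{The first approximation}
Set $\widehat\Lambda:=\prod_w\Lambda_w$. It embeds continuously into $\Lambda_\theta$.

\begin{Lem}\label{Lem:approx}
There is an isomorphism of topological $W$-modules $\widehat A\cong\widehat\Lambda$, lifting the isomorphism $\widehat A_k\cong\widehat\Lambda_k$, under which the product of $\widehat A$ becomes
$$m'=m_0+\sum_{i\geqslant1}p^i\mu_i,\qquad\mu_i\in\prod_{w\geqslant-ci}\g^2_w,\qquad\mu_1+m_1\in\prod_{w\geqslant p-d}\g^2_w.$$
\end{Lem}
\begin{proof}
{\it Step 1}. Lifting a topological basis, we get some identification $\widehat A\cong\widehat\Lambda$. We adjust it to obtain the bounds on the weights of $\mu_i$.

The bar resolution of $\Lambda_k$ is graded homotopy equivalent to a resolution by finitely generated free bimodules. This equivalence extends to the completions. So taking homogeneous components identifies the continuous Hochschild cohomology of $\widehat\Lambda_k$ with $\prod_w\HH^\bullet(\Lambda_k)_w$.

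Suppose that $m'=m^{(i)}+p^i\nu$, where $m^{(i)}=m_0+\sum_{0<j<i}p^j\mu_j$ satisfies the bounds. By associativity,
$$\partial_0\nu\equiv-\tfrac12p^{-i}[m^{(i)},m^{(i)}]\mod p.$$
Modulo $p$, the right hand side has weights at least $-ci$. So the part of $\nu\bmod p$ of weights less than $-ci$ is a continuous cocycle. Its class is zero, since $\HH^2(\Lambda_k)$ has no such weights. We remove it by changing the identification by a map congruent to $1$ modulo $p^i$. These changes converge.

{\it Step 2}. Let $x\in\prod_w\HH^2(\Lambda_k)_w$ be the class of $\mu_1+m_1$. By Proposition \ref{Prop:center}, the bivector of $\mu_1$ is $-\{\cdot,\cdot\}$, while that of $m_1$ is $\{\cdot,\cdot\}$. So $x\in F^1$.

Associativity modulo $p^3$ gives
$$p^{-1}\partial_0\mu_1+\partial_0\mu_2+\tfrac12[\mu_1,\mu_1]\equiv0\mod p.$$
The first summand is a coboundary, by (1) of Lemma \ref{Lem:HH}. So $[x-m_1,x-m_1]=0$ in cohomology, that is, $2\delta x=[x,x]$. The right hand side lies in $F^2$. Hence $x$, viewed as a class in $H^1(U_k,\Omega^1)$, is $\dr$-closed. By (4) of Lemma \ref{Lem:red}, $x_w=0$ for $w+d<p$.

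So the part of $\mu_1+m_1$ of weights less than $p-d$ is congruent to $\partial_0\gamma$ modulo $p$, where $\gamma$ has weights at least $-c$. Change the identification by $1+p\gamma$ and move multiples of $p$ from $\mu_1$ to $\mu_2$. This preserves the bounds of Step 1 and finishes the proof.
\end{proof}

\subsection{A homotopy with logarithmic loss}
Define $v_\vartheta$ on $\g_K:=\bigoplus_w\g_w\otimes K$ by the same formula as on $\Lambda_K$. It satisfies $v_\vartheta([x,y])\geqslant v_\vartheta(x)+v_\vartheta(y)$, and the same inequality holds for compositions. Set $\partial:=[m,\cdot]$. Let $\ell(w)$ be the largest integer $l\geqslant0$ with $p^l\leqslant\max(1,w+3d)$.

\begin{Lem}\label{Lem:homotopy}
There are linear maps $h',h''$ from $\g^2_K,\g^3_K$ to the completions of $\g^1_K,\g^2_K$, respectively, such that $\partial h'+h''\partial=1$ on $\g^2_K$. For $x$ of weight $w$ and $0<\vartheta\leqslant\theta$, both maps satisfy
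\begin{equation}\label{eq:tame}
v_\vartheta(h^{?}x)\geqslant v_\vartheta(x)-1-10\,\ell(w).
\end{equation}
\end{Lem}
\begin{proof}
A surjection of complete torsion free $W$-modules splits. Using (1) of Lemma \ref{Lem:HH}, we can write $\g^j_w=\mathsf{B}^j_w\oplus H^j_w\oplus\mathsf{C}^j_w$ for $j\leqslant3$. Here $\mathsf{B}$ consists of the coboundaries and $\mathsf{B}\oplus H$ of the cocycles. Let $h_0$ be the inverse of $\partial_0:\mathsf{C}^{j-1}\to\mathsf{B}^j$. Extend $h_0$ and $\eta$ by zero on the other summands.

For now, keep $\hbar$ formal, so that $\partial=\sum_i\hbar^i\partial_i$. Set $h:=h_0+\hbar^{-1}\eta$, and consider the operator
$$\Delta:=\partial h+h\partial=\sum_{i\geqslant0}\hbar^i\Delta_i$$
on $\g^2_K[[\hbar]]$. We have $h^2=0$, so $h\partial$ commutes with $\Delta$.

The operator $\Delta_0-1$ preserves weights. It maps $\mathsf{C}$ to $H$, maps $H$ to $\mathsf{B}$, and kills $\mathsf{B}$. In weight $w$ its denominator divides $N_w$. So $\Delta_0$ is invertible and $N_w^2\Delta_0^{-1}$ is integral. The operator $\Delta_i$ maps weight $w$ to weight $w-di$, with denominator dividing $N_wN_{w-di}$. Invert $\Delta$ by the geometric series and set
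$$h':=h\Delta^{-1},\qquad h'':=\Delta^{-1}h.$$
Then $\partial h'+h''\partial=1$.

In each term of the geometric series the weights strictly decrease. So the coefficient of $\hbar^i$ in $\Delta^{-1}$, on weight $w$, has denominator dividing $\prod_{j=0}^iN_{w-dj}^4$. The extra factor $h$ raises the exponent to at most $5$ and contributes at worst $\hbar^{-1}$. It does not lower the weight, and raises it by at most $d$.

Consider at most $i+1$ consecutive positive terms of a progression with difference $d$, each at most $w+3d$. Their product has valuation at most $i/(p-1)+\ell(w)$. Now set $\hbar=-p$. The part of $h^?x$ coming from the coefficient of $\hbar^i$ in $\Delta^{-1}$ has $v_\vartheta$ at least
$$v_\vartheta(x)-1-10\,\ell(w)+i\Big(1-\vartheta d-\frac{10}{p-1}\Big).$$
The coefficient of $i$ is positive. So the series converge and (\ref{eq:tame}) holds.
\end{proof}

\subsection{Newton iteration}
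\begin{proof}[Proof of Theorem \ref{Thm:descent}]
{\it Step 1}. We absorb the loss in (\ref{eq:tame}) by varying $\vartheta$. For $j\geqslant0$, set $\theta_j:=(1-2^{-j-1})\theta$ and $v^j:=\min(v_{\theta_j},v_\theta)$. Then $v^{j+1}\geqslant v^j$, and in weight $w\geqslant0$ the difference is $2^{-j-2}\theta w$. Set
$$\epsilon_j:=\frac1{p-1}+\sup_{w\geqslant0}\big(10\,\ell(w)-2^{-j-2}\theta w\big).$$
Since $\ell(w)=0$ for $w<0$, Lemma \ref{Lem:homotopy} gives
\begin{equation}\label{eq:loss}
v^{j+1}(h^?x)\geqslant v^j(x)-1-\epsilon_j+\frac1{p-1}
\end{equation}
for all $x$ in the completion with respect to $v^j$.

If $\ell(w)=l\geqslant1$, then $w\geqslant p^l/2$. As $l\leqslant p^{l/2}$, the expression under the supremum can be positive only if $p^{l/2}<80\cdot2^j/\theta$. Hence $\epsilon_j\leqslant\frac1{p-1}+20\log_p(80\cdot2^j/\theta)$. So $\sum_j2^{-j}\epsilon_j<1/6$ for $p\gg0$. Define $b_0:=1/2$ and $b_{j+1}:=2b_j-\epsilon_j$. Then $b_j>2^j/3$ and $b_j-\epsilon_j>2^j/6$.

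{\it Step 2}. Let $m+\mu$ be an associative product, where $\mu$ lies in the completion with respect to $v^j$ and $v^j(\mu)\geqslant1+b_j$. We have $\partial\mu=-\frac12[\mu,\mu]$. Set $\gamma:=h'\mu$, so that $\mu-\partial\gamma=h''\partial\mu$. By (\ref{eq:loss}),
$$v^{j+1}(\gamma)\geqslant b_j-\epsilon_j+\frac1{p-1},\qquad v^{j+1}(\mu-\partial\gamma)\geqslant1+b_{j+1}.$$
In particular, $v^{j+1}(\partial\gamma)\geqslant1+b_j$. The operator $\exp(\gamma)$ on $\Lambda_\theta$ transports $m+\mu$ to
$$\exp(\ad\gamma)(m+\mu)=m+(\mu-\partial\gamma)+\sum_{r\geqslant1}\Big(\frac{(\ad\gamma)^r\mu}{r!}-\frac{(\ad\gamma)^r\partial\gamma}{(r+1)!}\Big).$$
We have $v((r+1)!)\leqslant r/(p-1)$. So the $r$th summand has $v^{j+1}$ at least $1+b_j+r(b_j-\epsilon_j)$. The new product is therefore $m+\mu'$ with $v^{j+1}(\mu')\geqslant1+b_{j+1}$.

{\it Step 3}. Let $m'$ be as in Lemma \ref{Lem:approx}. In $m'-m$, the term $p(\mu_1+m_1)$ has $v^0$ at least $1+\theta_0(p-d)$. The term with $p^i$, $i\geqslant2$, has $v^0$ at least $i(1-c\theta)\geqslant3/2$. So $v^0(m'-m)\geqslant1+b_0$, and we can iterate Step 2. We get operators $\exp(\gamma_j)$ with $v_\theta(\exp(\gamma_j)-1)>2^j/6$. Their product converges to an isomorphism of Banach algebras
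$$G:(\Lambda_\theta,m')\xrightarrow{\sim}(\Lambda_\theta,m),\qquad v_\theta(G-1)>0.$$
Let $\phi$ be the restriction of $G$ to $\widehat A=\widehat\Lambda$. It is injective and continuous. Since $A$ is dense in $\widehat A$ and $\Lambda_K$ is dense in $\Lambda_\theta$, we get (1).

{\it Step 4}. Let $e_0\in\Lambda_0$ be the reduction of $e$ modulo $\hbar$. Then $v_\theta(e-e_0)>0$ in $B_\theta$. The element $m'(e_0,e_0)-e_0$ is divisible by $p$ and has positive $v_\theta$. So the iteration $y\mapsto3y^2-2y^3$ in $\widehat A$, started at $e_0$, converges to an idempotent $\hat e\equiv e_0\bmod p$ with $v_\theta(\hat e-e_0)>0$. Thus $e':=\phi(\hat e)$ satisfies $v_\theta(e'-e)>0$. The element $ee'+(1-e)(1-e')=1+(2e-1)(e'-e)$ is invertible and conjugates $e'$ to $e$. This proves (2).
\end{proof}

\section{Finite dimensional modules}\label{S_fd}
\subsection{Automatic continuity}
To use Theorem \ref{Thm:descent}, we need to know that finite dimensional modules survive the completion. This does not follow by spreading out, since $B$ depends on $p$.

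\begin{Prop}\label{Prop:cont}
Every finite dimensional $B_K$-module $V$ extends by continuity to $B_\theta$.
\end{Prop}
\begin{proof}
We may replace $K$ with a finite extension. Let $O$ be its ring of integers and $\mathfrak{p}\subset O$ the maximal ideal.

{\it Step 1}. Let $f_1,\ldots,f_N$ be homogeneous generators of $R_W$ of positive degrees, with homogeneous lifts $\tilde f_i\in B_\hbar$. Over $W[\hbar]$, the algebra $B_\hbar$ is spanned by the elements $\tilde f_1^{r_1}\cdots\tilde f_N^{r_N}b$, where $b$ runs over a finite set of homogeneous elements. Suppose that all eigenvalues of each $\tilde f_i$ on $V$ have valuation at least $\theta\deg f_i$. Then $\Lambda_w$ acts by matrices of valuation at least $\theta w-\text{const}$, and we are done.

Otherwise, choose $\pi$ with $v(\pi)<\theta$ such that all eigenvalues of the operators $\pi^{-\deg f_i}\tilde f_i$ are integral and at least one is a unit. Rescale the action of the degree $w$ part of $B_\hbar$ by $\pi^{-w}$. The image $\mathcal{B}$ of $B_\hbar\otimes O$ in $\End(V)$ is then finite over $O$. The element $\hbar$ acts by a scalar $\kappa$ with $v(\kappa)>1/2$. The algebra $\mathcal{B}/\kappa\mathcal{B}$ is a quotient of $\Lambda\otimes O$ of finite length. Its support contains a point $x\in X(k)$ other than the vertex.

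{\it Step 2}. By (1) of Lemma \ref{Lem:red}, there are $i,j$ with $\{f_i,f_j\}(x)\neq0$. Lift the central idempotent of $\mathcal{B}/\kappa\mathcal{B}$ corresponding to $x$ to an idempotent $\varepsilon\in\mathcal{B}$. Set
$$\mathcal{C}:=\varepsilon\mathcal{B}\varepsilon,\qquad u:=\varepsilon\tilde f_j\varepsilon,\qquad D:=\kappa^{-1}\ad(\varepsilon\tilde f_i\varepsilon).$$
Then $D$ is a derivation of $\mathcal{C}$, and $u$ is central modulo $\kappa$. The element $z:=Du$ is congruent to $\{f_i,f_j\}\varepsilon$ modulo $\kappa$. So $z$ is invertible in $\mathcal{C}$ and central modulo $\kappa$.

Pick $t\in O$ with $v(t)=1/2$. Since $k$ is infinite, there is $\lambda\in O$ such that $\rho:=t(u-\lambda)^{-1}$ is defined and has integral eigenvalues, at least one of which is a unit. The $O$-module $\mathcal{C}':=\sum_{r\geqslant0}\rho^r\mathcal{C}$ is finitely generated. For $b\in\mathcal{C}$ we have
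$$b\rho-\rho b=t^{-1}\rho[u,b]\rho\in(\kappa/t)\,\rho\,\mathcal{C}\rho.$$
By the Nakayama lemma, $\mathcal{C}'\rho\subset\mathcal{C}'$. So $\mathcal{C}'$ is an algebra, and $\rho,z$ are central in $\mathcal{C}'/\mathfrak{p}\mathcal{C}'$.

{\it Step 3}. Let $y$ be a formal variable. We have $t^{r-1}/r!\in\mathfrak{p}$ for $r\geqslant2$. So the algebra homomorphism $\exp(ytD):\mathcal{C}_K\to\mathcal{C}_K[[y]]$ sends $\rho^{-1}$ to an element of $\rho^{-1}+yz+y^2\mathfrak{p}\,\mathcal{C}[[y]]$. Hence it sends $\rho$ to an element of $\mathcal{C}'[[y]]$ congruent to $\rho/(1+yz\rho)$ modulo $\mathfrak{p}$.

The element $\rho$ is a root of a monic polynomial over $O$, and so is its image. As $\rho$ has a unit eigenvalue, there is a simple $\mathcal{C}'/\mathfrak{p}\mathcal{C}'$-module on which $\rho$ acts by a nonzero scalar. So does $z$. We obtain a nonconstant element of $k[[y]]$ that is algebraic over $k$, a contradiction.
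\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}
By (3) of Proposition \ref{Prop:Azumaya}, some simple $\widehat\Lambda_k$-module is not annihilated by $a$. Choose a primitive idempotent $e_0\in\Lambda_0$ that acts nontrivially on it. A finite dimensional graded algebra whose degree $0$ part is local is itself local. So $e_0$ stays primitive in $\widehat\Lambda_k$ and annihilates all other simple modules.

Lift $e_0$ to an idempotent $e\in B_\hbar$ of degree $0$, and let $\hat e$ be as in Theorem \ref{Thm:descent}. By our choice, $\hat e=b+r$ with $b\in\widehat Aa\widehat A$ and $r$ in the radical of $\widehat A$. The element $\hat eb\hat e=\hat e-\hat er\hat e$ is invertible in $\hat e\widehat A\hat e$. Therefore
\begin{equation}\label{eq:e}
\hat e\in\widehat Aa\widehat A.
\end{equation}

Let $V$ be a finite dimensional $B_K$-module. By Proposition \ref{Prop:cont} and Theorem \ref{Thm:descent}, $\widehat A$ acts on $V$ continuously. Its image lies in the $K$-span $A_V$ of the image of $A$. By (\ref{eq:a}), the element $a$ generates a nilpotent ideal in $A_V$. By (\ref{eq:e}), the idempotent $\phi(\hat e)$ acts by zero. Since it is conjugate to $e$, we get $eV=0$. The same holds over $\overline K$, because any finite dimensional module is defined over a finite extension of $K$.

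Set $E:=e_0M\otimes_W\C$, a modifying module. Rescaling by a $d$th root of $-p$ identifies $B_\C$ with $\Hh_{M_\C}$, and $eB_\C e$ with $\Hh_E$. The right $\Hh_E$-module $B_\C e$ is finitely generated, since its associated graded is finite over $R$. If $V_0$ is a finite dimensional $\Hh_E$-module, then $V:=B_\C e\otimes_{\Hh_E}V_0$ is finite dimensional. Hence $V_0=eV=0$.\qed

\subsection{Proof of Theorem \ref{Thm:isolated}}
Locally on $U$, the sheaf of endomorphisms of $\E_\hbar$ is a matrix algebra over $\Str_\hbar$. So, for a nonzero two-sided ideal $J\subset\Hh_E$, the support of $\gr(\Hh_E/J)$ meets $U$ in a proper Poisson subvariety. Such a subvariety is empty. Since the singularity is isolated, $J$ has finite codimension. The same applies to ideals in $\A$. Now (1) follows from Theorem \ref{Thm:main}.

By Lemma \ref{Lem:sections}, the ideals $\E\E^\vee\subset\Hh_E$ and $I:=\E^\vee\E\subset\A$ are nonzero. So $1=\sum_ix_iy_i$ for some $x_i\in\E$, $y_i\in\E^\vee$. These elements form dual bases. Hence $\E$ is a finitely generated projective $\A$-module with dual $\E^\vee$, endomorphism algebra $\Hh_E$, and trace ideal $I$.

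If $L$ is a finite dimensional $\A$-module, then $\E\otimes_\A L$ is a finite dimensional $\Hh_E$-module. So it is zero, that is, $IL=0$. Taking $L=\A/J$, we see that $I$ lies in every nonzero ideal $J$. This proves (2).

For a finitely generated projective module $\E$, the functor $\E\otimes_\A\bullet$ is the quotient by the modules annihilated by the trace ideal. This functor and its left adjoint $\E^\vee\otimes_{\Hh_E}\bullet$ preserve finite generation. The finitely generated modules annihilated by $I$ are exactly the finite dimensional ones. This proves (3).\qed

\subsection{Toward the conjecture}\label{SS_toward}
What remains open is to remove the twist. Here are two situations where this can be done. In the first of them, note that we are free to replace $M$ with its reflexive tensor product with a graded reflexive module of rank $1$.

\begin{Cor}
The following is true.
\begin{enumerate}
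\item Suppose that, for one sufficiently large $p$, the module $M$ has a free graded direct summand of rank $2$. Then $\A$ has no nonzero finite dimensional modules.
\item Suppose that $X$ has an isolated singularity and that the algebra $\Hh_E$ from Theorem \ref{Thm:main} has finite global dimension. Then $\A$ is simple.
\end{enumerate}
\end{Cor}
\begin{proof}
By Proposition \ref{Prop:cont} and (1) of Theorem \ref{Thm:descent}, every finite dimensional simple $B_\C$-module gives a simple $\A$-module of the same dimension. Under the assumption of (1), the algebra of $2\times2$ matrices over $\A$ is a corner of $B_\C$. So a finite dimensional simple $\A$-module $L$ gives a finite dimensional simple $B_\C$-module of dimension at least $2\dim L$. This is impossible when $\dim L$ is maximal, which proves (1).

Let us prove (2). The right $\Hh_E$-modules $\Ext^j_{\Hh_E}(\E,\Hh_E)$, $j>0$, and the cokernel of $\E^\vee\to\Hom_{\Hh_E}(\E,\Hh_E)$ are finite dimensional. Indeed, by Lemma \ref{Lem:sections}, their counterparts for the associated graded modules vanish on $U$. Since $\Hh_E$ is simple and infinite dimensional, they are all zero. So $\E$, having finite projective dimension over $\Hh_E$, is projective with dual $\E^\vee$. Dual bases give an element of $I$ that acts on $\E$ as the identity. The action of $\A$ on $\E$ is faithful, so $I=\A$. By (2) of Theorem \ref{Thm:isolated}, $\A$ is simple.
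\end{proof}

\end{document}
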